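\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,url}

\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\fram}{\mathfrak{m}}
\newcommand{\fran}{\mathfrak{n}}
\newcommand{\frap}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Local Picard groups by counting lengths}
\author{Claude}
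\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the Lefschetz theorem for local Picard groups due to Bhatt and de Jong. Both its characteristic $0$ and its characteristic $p$ parts follow from one Euler characteristic identity, applied to two complexes.
\end{abstract}

\maketitle

Grothendieck's local Lefschetz theorem \cite[XI.3.16]{SGA2} says that a line bundle on the punctured spectrum of a local ring is detected by its restriction to a hypersurface of depth $\geq 3$. Koll\'ar \cite{KollarLefschetz} conjectured that depth $2$ is enough for rings of dimension $\geq 4$, and that in characteristic $p$ only $p$-power torsion is lost if the depth condition is dropped. For normal rings, Bhatt and de Jong \cite{BdJ} proved the first statement in characteristic $0$ and the second in general. This note deduces their theorem from an elementary fact: a polynomial is constant if both it and its first difference are bounded below on $\Z$.

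\subsection*{Statement of results}
Throughout, $(A,\fram)$ is an excellent normal local ring of dimension $d \geq 4$, and $f$ is a non-zero element of $\fram$. We write $V$ and $V_n$ for the punctured spectra of $A$ and $A/f^{n+1}$.

\begin{theorem}
\label{thm:main}
Let $L$ be a line bundle on $V$ whose restriction to $V_0$ is trivial.
\begin{enumerate}
\item If $\depth_\fram(A/f) \geq 2$, then $L$ is trivial.
\item If $A$ has characteristic $p > 0$, then $L^{p^e}$ is trivial for some $e \geq 0$.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{BdJ}, where (1) is stated for $\Q$-algebras. (That paper also proves a separate result about vector bundles on projective varieties, which we do not treat.) We obtain (2) from a statement valid in every characteristic:

\begin{theorem}
\label{thm:thick}
The $A$-module $H^1(V,\calO_V)$ has finite length $h$, and $\Pic(V) \to \Pic(V_h)$ is injective.
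\end{theorem}

In particular, any $e$ with $p^e > h$ works in (2), and (2) extends to mixed characteristic (Remark \ref{rmk:mixed}).

The proof in \cite{BdJ} obtains (2) from formal geometry and the Hochster--Huneke theorem \cite{HH} that absolute integral closures are Cohen--Macaulay. It then derives (1) by approximation and reduction modulo $p$. Koll\'ar \cite{KollarMaps} built on this to extend (1) to $S_2$ schemes essentially of finite type over any field; see \cite{KollarHilbert} for a survey.

The closest earlier argument is the characteristic-free proof of (1) in \cite[Tag 0F2B]{Stacks}. The result is attributed there to Koll\'ar, and does not require normality. That proof builds an Euler characteristic on a category of ``coherent triples'' and shows by d\'evissage that it gives a non-negative polynomial in the powers of $L$. It then uses a dualising complex and local duality to show that this polynomial grows at most linearly. We keep the polynomial, but need neither the triples, nor duality, nor a growth estimate; our proof of (1) involves only global sections. The argument of \cite{Stacks} assumes the depth condition, so it does not give (2).

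\subsection*{An outline of the proof}
For a suitable sheaf $F$ on $V$, let $\delta(F)$ be the length of the cokernel of $H^0(V,F) \to H^0(V,F/fF)$. The alternating sum of $\delta$ over an exact complex depends only on the reduction of the complex modulo $f$, so it is unchanged by twisting with $L$. Applied to a Koszul complex, this shows that $P(n) = \delta(L^n)$ is a polynomial. The new step is to apply it also to the divisor $D$ of a general section of $L$: up to a constant, $P(n) - P(n-1)$ equals $\delta(L^n|_D)$, which is again a length. Thus $P$ and its first difference are both bounded below, and so $\delta(L) = \delta(\calO_V)$. In case (1) this number is $0$, so the trivialisation of $L|_{V_0}$ lifts to $V$. The same equality, with $f^{h+1}$ in place of $f$, gives Theorem \ref{thm:thick}, and Frobenius then gives (2).

\subsection*{Acknowledgements}
The strategy of proving that the non-negative polynomial $\delta(L^n)$ is constant is taken from \cite[Tag 0F2B]{Stacks}. Our account of that proof is from memory, and no result from it is used below. Koszul complexes are a classical way of producing numerical polynomials. Lemmas \ref{lem:finite} and \ref{lem:h1} are forms of Grothendieck's finiteness theorem \cite[VIII.2.3]{SGA2}, and Lemma \ref{lem:krull} is also standard; we include their short proofs.

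\section{Local Picard groups}

In \S\ref{ss:defect} we define $\delta$ and prove the equality $\delta(L) = \delta(\calO_V)$, with no assumption on depth or characteristic. The two parts of Theorem \ref{thm:main} are deduced in \S\ref{ss:depth} and \S\ref{ss:charp}. An example in \S\ref{ss:example} shows where the argument stops in dimension $3$.

\subsection{Lifting sections from a divisor}
\label{ss:defect}

We begin with conventions and the standard facts that we need.

\begin{notation}
\label{not:setup}
For a coherent sheaf $F$ on $V$, write $\Gamma(F) = H^0(V,F)$. Since $V$ is a quasi-compact open subscheme of $\Spec(A)$, we have $\Gamma(F)_\frap = F_\frap$ for all $\frap \in V$. In particular, $F$ is generated by finitely many global sections. A \emph{closed point} will mean a closed point of $V$, that is, a prime $\frap$ with $\dim(A/\frap) = 1$. The zero module has infinite depth.

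Excellence is used through the following facts \cite[7.8.3]{EGA}: $A$ is universally catenary, its singular locus is closed, the normalisation of each $A/\frap$ is finite, and the completion $\widehat{A}$ is normal. By the first of these, $\calO_{V,x}$ has dimension $d - 1 \geq 3$ at every closed point $x$.
\end{notation}

The lengths that we count are finite because of the following form of Hartogs' principle.

\begin{lemma}
\label{lem:finite}
If $F$ is a coherent sheaf on $V$ with no closed associated point, then $\Gamma(F)$ is a finite $A$-module.
\end{lemma}
\begin{proof}
Choose a finite submodule $M \subset \Gamma(F)$ generating $F$. Then $\widetilde{M}|_V = F$, and every associated prime $\frap$ of $M$ has $\dim(A/\frap) \geq 2$. If $\frap$ is maximal among these primes, then the submodule $M[\frap]$ killed by $\frap$ is a non-zero torsion free $A/\frap$-module. Multiplication by generators of $\frap$ embeds $M/M[\frap]$ in a direct sum of copies of $M$, so this quotient has no new associated primes. Repeating, we get a finite filtration of $M$ each of whose graded pieces is torsion free over some $A/\frap$ of dimension $\geq 2$.

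Such a piece embeds in a finite direct sum of copies of the normalisation $B$ of $A/\frap$. The ring $B$ is finite over $A$, and its maximal ideals have height $\dim(A/\frap) \geq 2$ by the dimension formula. Hence $\Gamma(\widetilde{B}|_V) = B$ by normality. The claim follows because $\Gamma$ is left exact.
\end{proof}

\begin{definition}
A coherent sheaf $F$ on $V$ is \emph{admissible} if $f$ is a non-zero divisor on $F$ and $\depth(F_x) \geq 2$ at every closed point $x$. For such $F$, set
\[ Q_f(F) = \coker\big(\Gamma(F) \to \Gamma(F/fF)\big) \quad \text{and} \quad \delta_f(F) = \length\, Q_f(F). \]
We omit the subscript when $f$ is understood.
\end{definition}

If $F$ is admissible, then $F$ and $F/fF$ have positive depth at every closed point, so $\Gamma(F)$ and $\Gamma(F/fF)$ are finite by Lemma \ref{lem:finite}. The module $Q(F)$ is then finite and vanishes at every $\frap \in V$, so $\delta(F) < \infty$. The sheaf $\calO_V$ is admissible by normality. Admissibility is preserved by finite direct sums and by tensoring with line bundles.

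Here is the identity that we will use twice.

\begin{lemma}
\label{lem:euler}
Let $K$ be a bounded exact complex of admissible sheaves, and let $L$ be a line bundle on $V$ that is trivial on $V_0$. Then $\sum_i (-1)^i \delta(K^i \otimes L^n)$ is independent of $n \in \Z$.
\end{lemma}
\begin{proof}
As $f$ is injective on each $K^i$, the complex $K/fK$ is also exact. So $\Gamma(K)$ and $\Gamma(K/fK)$ are bounded complexes of finite modules which become exact at every $\frap \in V$, and their cohomology has finite length. Let $\chi$ denote the alternating sum of the lengths of the cohomology modules. Apply $\chi$ to the exact sequence of complexes
\[ 0 \to \Gamma(K) \xrightarrow{f} \Gamma(K) \to \Gamma(K/fK) \to Q(K) \to 0. \]
The first two terms cancel, leaving
\[ \sum_i (-1)^i \delta(K^i) = \chi(Q(K)) = \chi(\Gamma(K/fK)). \]
Replacing $K$ by $K \otimes L^n$ does not change the complex $K/fK$ up to isomorphism, so it does not change this sum.
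\end{proof}

Next we find an admissible divisor. This is the step that needs $d \geq 4$.

\begin{lemma}
\label{lem:divisor}
Every line bundle $L$ on $V$ has a non-zero section whose zero scheme $D$ has $\calO_D$ admissible.
\end{lemma}
\begin{proof}
We first check that only finitely many closed points $x$ have $\depth(\calO_{V,x}) \leq 2$. Such points are singular, since $\dim(\calO_{V,x}) \geq 3$. If there are any, then by normality the ideal of the singular locus of $A$ contains a regular sequence $a,b$. Each such $x$ is then an associated prime of $A/(a,b)$, which proves the claim.

Let $\Sigma$ be the finite set consisting of these points and the generic points of $V_0$. The semilocalisation of $A$ at $\Sigma$ has its spectrum inside $V$, and $L$ is free over it. Clearing the denominator of a generator gives $s \in \Gamma(L)$ whose zero scheme $D$ avoids $\Sigma$. Thus $D$ is a Cartier divisor, and $\calO_V$ has depth $\geq 3$ at the closed points of $D$, so $\calO_D$ has depth $\geq 2$ there. By normality, the associated points of $D$ have codimension $1$ in $V$. They are not generic points of $V_0$, so they lie outside $V_0$. Hence $f$ is a non-zero divisor on $\calO_D$.
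\end{proof}

These two lemmas give the central result.

\begin{proposition}
\label{prop:key}
If $L$ is a line bundle on $V$ that is trivial on $V_0$, then $\delta(L) = \delta(\calO_V)$.
\end{proposition}
\begin{proof}
For $n \in \Z$, put $P(n) = \delta(L^n)$ and $(\Delta P)(n) = P(n) - P(n-1)$.

Choose $r$ sections generating $L$. Their Koszul complex is exact, with $\binom{r}{i}$ copies of $L^{-i}$ in degree $-i$. By Lemma \ref{lem:euler}, the function
\[ (\Delta^r P)(n) = \sum_i (-1)^i \binom{r}{i} P(n-i) \]
is constant on $\Z$. So $P$ is a polynomial.

Now choose $D$ as in Lemma \ref{lem:divisor}, and apply Lemma \ref{lem:euler} to $0 \to L^{-1} \to \calO_V \to \calO_D \to 0$. We get a constant $c$ with
\[ (\Delta P)(n) = \delta(\calO_D \otimes L^n) + c \quad \text{for all } n \in \Z. \]
Lengths are non-negative, so both $P$ and $\Delta P$ are bounded below on $\Z$. If $P$ were not constant, one of these two polynomials would have odd degree, which is impossible. Hence $P(1) = P(0)$.
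\end{proof}

Finally, we record that it is enough to lift a trivialisation to a section.

\begin{lemma}
\label{lem:krull}
If a section $s$ of a line bundle $L$ on $V$ generates $L$ at all points of $V_0$, then it trivialises $L$.
\end{lemma}
\begin{proof}
If the zero locus of $s$ is non-empty, then it contains a prime $\frap$ of height $\leq 1$. Since $\dim A/(\frap,f) \geq d - 2 > 0$, the closure of $\frap$ in $V$ meets $V_0$, a contradiction.
\end{proof}

\subsection{Hypersurfaces of depth at least $2$}
\label{ss:depth}

The first half of the main theorem is now immediate.

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
The depth assumption gives $\Gamma(\calO_{V_0}) = A/f$, so $\delta(\calO_V) = 0$. By Proposition \ref{prop:key}, we have $\delta(L) = 0$. Thus a generator of $L|_{V_0}$ lifts to a section of $L$, which trivialises $L$ by Lemma \ref{lem:krull}.
\end{proof}

\subsection{Thickenings and characteristic $p$}
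\label{ss:charp}

Without the depth assumption, $\delta(\calO_V)$ need not vanish. However, it stays bounded when $f$ is replaced by its powers, because of the next lemma.

\begin{lemma}
\label{lem:h1}
The $A$-module $H^1(V,\calO_V)$ has finite length.
\end{lemma}
\begin{proof}
This module is $H^2_\fram(A) = H^2_\fram(\widehat{A})$, so we may assume that $A$ is complete. By Cohen's theorem \cite[Theorem 29.4]{Matsumura}, the complete local domain $A$ is finite over a regular local subring $(R,\fran)$ of dimension $d$. As $A$ is normal, it is a reflexive $R$-module. Dualising a presentation of $\Hom_R(A,R)$ therefore gives an exact sequence of finite $R$-modules
\[ 0 \to A \to R^a \to R^b \to C \to 0. \]
Since $H^i_\fran(R) = 0$ for $i \leq 2$, we get $H^2_\fram(A) \simeq H^0_\fran(C)$, which has finite length.
\end{proof}

We can now run the argument of \S\ref{ss:depth} on a thickening of $V_0$.

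\begin{proof}[Proof of Theorem \ref{thm:thick}]
Put $g = f^{h+1}$, and let $L$ be a line bundle on $V$ such that $L|_{V_h} = L/gL$ has a global generator $t$. The module $Q_g(\calO_V)$ embeds in $H^1(V,\calO_V)$, so Proposition \ref{prop:key}, applied to $g$, gives
\[ \delta_g(L) = \delta_g(\calO_V) \leq h. \]
Hence $f^h$ kills $Q_g(L)$, and $f^h t$ lifts to some $u \in \Gamma(L)$. This section vanishes modulo $f^h$, so $u = f^h s$ with $s \in \Gamma(L)$. From $f^h s \equiv f^h t$ modulo $f^{h+1}$ we get $s \equiv t$ modulo $f$. By Lemma \ref{lem:krull}, $s$ trivialises $L$.
\end{proof}

In characteristic $p$, a power of $L$ is trivial on the required thickening.

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Fix $q = p^e > h$. Lift a generator of $L|_{V_0}$ to local generators $t_i$ of $L$ on open sets covering $V_0$. On overlaps, $t_i = u_{ij} t_j$ with $u_{ij} \equiv 1$ modulo $f$, so $u_{ij}^q \equiv 1$ modulo $f^q$. The sections $t_i^{\otimes q}$ therefore glue to a trivialisation of $L^q$ on $V_h$. By Theorem \ref{thm:thick}, $L^q$ is trivial.
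\end{proof}

\begin{remark}
\label{rmk:mixed}
Part (2) remains true if only the residue field $A/\fram$ has characteristic $p$. Indeed, the exact sequence $0 \to \calO_{V_0} \to \calO_{V_{n+1}}^* \to \calO_{V_n}^* \to 1$ shows that the kernel of $\Pic(V_{n+1}) \to \Pic(V_n)$ is a quotient of $H^1(V_0,\calO_{V_0}) = H^2_\fram(A/f)$. Each element of this module is killed by a power of $\fram$, and hence by a power of $p$. So some $L^{p^e}$ is trivial on $V_h$, and Theorem \ref{thm:thick} applies.
\end{remark}

\subsection{An example}
\label{ss:example}

The threefold node is the usual counterexample in dimension $3$ (see \cite{KollarMaps}). There the polynomial $P$ can be computed by hand.

\begin{example}
Let $A$ be the local ring at the vertex of the cone over $\P^1 \times \P^1 \subset \P^3$. Let $f$ be a linear form cutting out the diagonal, and let $L$ be the pullback of $\calO(1,-1)$ to $V$. Then $L$ is trivial on $V_0$, and $Q(L^n)$ is the direct sum over $i$ of the cokernels of the restriction maps
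\[ H^0(\P^1 \times \P^1, \calO(i+n,i-n)) \to H^0(\P^1,\calO(2i)). \]
These maps are surjective for $i \geq |n|$, and their source is zero for $i < |n|$. Hence
\[ P(n) = \sum_{0 \leq i < |n|} (2i+1) = n^2. \]
So $P$ is still a non-negative polynomial, but $\Delta P$ is not bounded below. It is Lemma \ref{lem:divisor} that fails: a non-empty divisor on $V$ has depth $1$ at its closed points.
\end{example}

\end{document}
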